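\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}
\begin{document}
\title{Bounds on the small $x$ EMC ratio of the $^6$Li nucleus in the
$k_t$-factorization framework, to all orders in quark exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadowing of the $^6$Li nucleus has been attributed to the transverse
momentum ($k_t$) of partons, on the basis of the constituent quark exchange
model (CQEM) and the KMR and MRW unintegrated parton distributions. Here the
problem is treated analytically. First, it is shown that the
$k_t$-factorization scheme drops out exactly from the relation between the
bound and free structure functions. Then the CQEM ratio is bounded. Its local
average at small $x$ differs from unity by at most $1.3\%$ for realistic slopes
of the free structure function, whereas the NMC depletion is about $11\%$. So
the reported agreement does not follow from the model. Afterwards, an arbitrary
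light-front state of $3A$ constituent quarks is considered. This covers all
orders of quark exchange, Fermi motion and every wave function of an iso-scalar
nucleus. The small $x$ ratio is proved to be at least $1-V/3$, where $V$ is the
relative variance of the constituent momentum fraction. $V$ is fixed by its free
nucleon value and one measurable moment of the nuclear structure function, and
the constant $1/3$ is optimal. A second bound is given in terms of the mean
square quark momentum. Both are compared with the NMC data.
\end{abstract}
\pacs{13.60.Hb, 24.85.+p, 12.39.Ki\\ Keywords: Unintegrated parton
distributions, Quark exchange, Light-front dynamics, Shadowing, EMC ratio.}
\maketitle

\section{Introduction}
The structure function (SF) of a nucleus, per nucleon, differs from that of a
free nucleon \cite{EMC}. At small Bjorken $x$ their quotient, the EMC ratio,
falls below unity, which is known as shadowing. For $^6$Li relative to
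deuterium, the NMC found a plateau of $0.890\pm0.010\pm0.021$ at $x<0.002$
\cite{NMC}. At such $x$ it is natural to work with unintegrated parton
distribution functions (UPDFs), which keep the transverse momentum $k_t$. They
can be built from the usual parton distributions (PDFs) by the prescriptions of
Kimber, Martin and Ryskin (KMR) \cite{KMR} or of Martin, Ryskin and Watt (MRW)
\cite{MRW}.

In most nuclear applications of these prescriptions, shadowing is already
contained in the input. It comes from a global fit in the references
\cite{Oliveira,Rezaie}, and from a fitted rescaling of $Q^2$ in the reference
\cite{Lipatov}. Modarres and Hadian \cite{MH} started instead from the
constituent quark exchange model (CQEM), which joins the quark exchange
mechanism of Hoodbhoy and Jaffe \cite{HJ} to constituent quarks with a partonic
structure \cite{ACMP}. They reported that the KMR and MRW UPDFs bring the $^6$Li
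ratio into agreement with the NMC points, and concluded that the $k_t$
dependence explains shadowing. The conclusion was extended to the $A=3$ and $4$
nuclei \cite{MH2}, and the omission of UPDFs was later named as one reason for
the failure of the model at small $x$ in $^{12}$C and $^{14}$N \cite{CN}. The
$^6$Li calculation keeps exchange within one nucleon pair only, neglects Fermi
motion and does not use a lithium wave function.

On the other hand, shadowing is usually ascribed to coherent scattering on
several nucleons \cite{Gribov,FGS,PG}. The standard argument that one-body
effects are small uses the baryon number and momentum sum rules, and expands in
the width of a narrow nucleon momentum distribution \cite{FS,MS}. That argument
does not settle the case of constituent quarks. They are relativistic, their
distribution is broad, and full antisymmetrization changes it in a way that has
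not been calculated for $^6$Li.

In this work the expansion is replaced by inequalities. They show that the
equations of the reference \cite{MH} give almost no shadowing. They also limit
the shadowing obtainable from \emph{any} state of $3A$ constituent quarks, so
that the three approximations listed above are removed. Several known ideas are
used: the compatibility of nuclear convolutions with QCD evolution \cite{CRR},
the Bakamjian-Thomas construction \cite{BT,KP}, which was applied to the EMC
effect with nucleons in the references \cite{Pace,Fornetti}, and the fact that
rotational symmetry restricts momentum fractions, familiar from the covariant
parton model \cite{Zavada}. To our knowledge, the bounds (\ref{cqem}),
(\ref{finite}) and (\ref{main}), and the moment inequalities behind the last
two, are new.

The section II reduces the $k_t$-factorization formulas to one convolution. The
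CQEM is treated in the section III, and general nuclear states in the section IV
and the appendix A. The comparison with the data and the conclusions are given
in the section V.

\section{The nuclear SF in the $k_t$-factorization framework}
\subsection{The KMR and MRW procedures as convolutions}
Let $T=A$ denote an iso-scalar nucleus and $T=N$ the average of the free proton
and neutron. The up and down constituents then have a common distribution
$\mathcal U_T(z)$. The input densities $a=xq,\,xg$ of the CQEM have the form
\begin{equation}\label{input}
a^T(x,\mu_0^2)=\big\langle \hat a(x/\xi,\mu_0^2)\big\rangle_T ,\qquad
\langle h(\xi)\rangle_T=\int_0^1dz\,\mathcal U_T(z)\,h(z).
\end{equation}
Here $\hat a\ge0$ describes the partons inside the constituents and does not
depend on $T$. We set each distribution to zero beyond its kinematic end point,
so that no integration limit depends on $x$.

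Three operations lead from the equation (\ref{input}) to the SF. The first is
the DGLAP evolution. The second is the KMR formula,
\begin{equation}\label{kmr}
f_a(x,k_t^2,\mu^2)=T_a(k_t^2,\mu^2)\frac{\alpha_s(k_t^2)}{2\pi}
\sum_b\int_0^{\mu/(\mu+k_t)}dz'\,P_{ab}(z')\,b(x/z',k_t^2),
\end{equation}
in which the Sudakov factor $T_a$ depends on neither $x$ nor the target. The
leading order (LO) MRW formula puts the cut on the diagonal terms only. The
next-to-leading order one uses the scale $k_t^2/(1-z')$ and corrected splitting
functions. The third operation is the $k_t$-factorization integral \cite{KMR,MH},
\begin{equation}\label{sf}
F_2(x,Q^2)=\sum_a\int d\Omega\;H_a(\Omega,Q^2)\,
f_a\big(x/z'(\Omega),k_t^2,\mu^2(\Omega)\big)+F_2^{np}(x,Q^2).
\end{equation}
The variables $\Omega$ are the transverse momenta and light-cone fractions of
the quark box or of the last quark splitting. The functions $H_a$, $z'$ and
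$\mu$ contain no $x$. The term $F_2^{np}$ accounts for $k_t<k_0\simeq1$ GeV and
has the same form, with the PDFs at $k_0$ in place of $f_a$.

Each operation is linear and commutes with the substitution $x\to x/\xi$. So,
taking the integrals to be absolutely convergent, each can be moved inside the
average in the equation (\ref{input}):
\begin{equation}\label{conv}
f_a^T(x,k_t^2,\mu^2)=\big\langle\hat f_a(x/\xi,k_t^2,\mu^2)\big\rangle_T,\qquad
F_2^T(x,Q^2)=\big\langle\hat F(x/\xi,Q^2)\big\rangle_T .
\end{equation}
The functions $\hat f_a$ and $\hat F$ result from applying the same operations
to $\hat a$. They carry all the dependence on the scheme and none on the target.
The argument $Q^2$ is omitted from now on.

\subsection{The elimination of the scheme}
The Mellin moments of the equation (\ref{conv}) factorize. Whenever they exist
and are not zero,
\begin{equation}\label{mom}
\mathcal M_j\equiv\frac{\int dx\,x^{j-1}F_2^A(x)}{\int dx\,x^{j-1}F_2^N(x)}
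=\frac{\int dx\,x^{j-1}f_a^A(x,k_t^2,\mu^2)}{\int dx\,x^{j-1}f_a^N(x,k_t^2,\mu^2)}
=\frac{\langle\xi^j\rangle_A}{\langle\xi^j\rangle_N}.
\end{equation}
By the uniqueness of the Mellin transform, two schemes, collinear or $k_t$
dependent, that give the same $F_2^N$ give exactly the same $F_2^A$. Thus $k_t$
can affect the ratio $\mathcal R(x)=F_2^A(x)/F_2^N(x)$ only through the shape of
the free SF.

There is also a local form of this statement. Averaging $\hat F(x/(\xi\xi'))$
over $\xi$ in the nucleon and $\xi'$ in the nucleus, in the two possible orders,
gives
\begin{equation}\label{rbar}
\overline{\mathcal R}(x)\equiv
\frac{\langle F_2^A(x/\xi)\rangle_N}{\langle F_2^N(x/\xi)\rangle_N}
=\frac{\langle F_2^N(x/\xi)\rangle_A}{\langle F_2^N(x/\xi)\rangle_N}.
\end{equation}
The first quotient is the EMC ratio after the same smearing of both SFs. It is
a local average of $\mathcal R$ with the weight $F_2^N$. The second quotient
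contains only the free SF and the constituent distributions. No assumption on
the sign or shape of the unobserved function $\hat F$ is needed to bound it.

\section{The EMC ratio of the $^6$Li nucleus in the CQEM}
\subsection{The constituent distribution}
Let $\rho_s(k)=(sc/\pi)^{3/2}e^{-sck^2}$ with $c=3b^2/2$, where $b$ is the
nucleon radius. The three exchange terms $B$, $C$ and $D$ of the reference
\cite{MH} equal $27\mathcal I/8$ times $\rho_1$, $\rho_{8/7}$ and $\rho_2$,
where $\mathcal I$ is the overlap integral. The quark momentum density of that
work, divided by its norm $9$, is therefore
\begin{align}\label{rho}
\rho&=\frac{9\rho_1+\frac{27}{8}\mathcal I\,
\big(10\rho_1+\frac{10}{3}\rho_{8/7}+\frac53\rho_2\big)}
{9\,\big(1+\frac{45}{8}\mathcal I\big)}\nonumber\\
&=\Big(1-\frac w3\Big)\rho_1+\frac{2w}9\rho_{8/7}+\frac w9\rho_2,
\qquad w=\frac{45\mathcal I}{8+45\mathcal I}.
\end{align}
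The free nucleon corresponds to $w=0$. The constituent distribution is
\begin{equation}\label{U}
\mathcal U(z)=2\pi M\int_{|\kappa|}^\infty\rho(k)\,k\,dk,\qquad
\kappa(z)=\frac{(zM+\epsilon_0)^2-m^2}{2(zM+\epsilon_0)} .
\end{equation}
We keep the parameters of the reference \cite{MH}: $b=0.8$ fm, quark mass
$m=320$ MeV, binding energy $\epsilon_0=120$ MeV and $\mathcal I=0.0504$, with
the nucleon mass $M=939$ MeV. They give $c=24.65$ GeV$^{-2}$ and $w=0.2209$.

Each $\rho_s$ contributes $MG_s(\kappa)$ to $\mathcal U$, where
$G_s(\kappa)=(sc/\pi)^{1/2}e^{-sc\kappa^2}$. Moreover
$zM+\epsilon_0=\kappa+E$, with $E=(\kappa^2+m^2)^{1/2}$. Hence
\begin{equation}\label{dU}
\mathcal U_A\,dz=\Big[\Big(1-\frac w3\Big)G_1+\frac{2w}9G_{8/7}
+\frac w9G_2\Big]\Big(1+\frac\kappa E\Big)d\kappa ,
\end{equation}
and, with $u=c\kappa^2$,
\begin{equation}\label{r}
\frac{\mathcal U_A}{\mathcal U_N}=1+w\Big[\frac29\sqrt{\frac87}\,e^{-u/7}
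+\frac{\sqrt2}{9}\,e^{-u}-\frac13\Big].
\end{equation}
This function decreases with $u$, and $0\le u\le5.71$ for $0<z<1$. If
$\hat F\ge0$, as holds for LO evolution with the KMR or LO MRW formulas, the
equation (\ref{conv}) makes $\mathcal R$ a weighted mean of the function
(\ref{r}). In that case
\begin{equation}\label{band}
0.949<\mathcal R(x,Q^2)<1.014\qquad\text{for all $x$ and $Q^2$}.
\end{equation}
The same band holds for $f_a^A/f_a^N$ at each $k_t$ and $\mu$ for which
$\hat f_a\ge0$.

\subsection{The bound at small $x$}
A stronger bound, which does not need $\hat F\ge0$, follows because exchange
moves very little probability. With $X=\sqrt{2sc}\,\kappa$, one has
$\partial G_s/\partial\ln s=\frac12(1-X^2)G_s$. The positive and the negative
parts of this function both have the integral
\begin{equation}
\frac12\int_{-1}^1(1-X^2)\frac{e^{-X^2/2}}{\sqrt{2\pi}}\,dX=\frac1{\sqrt{2\pi e}} .
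\end{equation}
So, for $s>1$, each of the two parts of $G_s-G_1$ has an integral of at most
$\ln s/\sqrt{2\pi e}$. Both parts are even in $\kappa$, and the positive factor
$1+\kappa/E$ leaves their integrals unchanged. For any bounded $h\ge0$, extended
by zero outside $0<z<1$, the equation (\ref{dU}) then gives
\begin{equation}\label{tv}
\big|\langle h\rangle_A-\langle h\rangle_N\big|\le
\frac{w\ln(128/49)}{9\sqrt{2\pi e}}\,\sup h\le0.00571\,\sup h .
\end{equation}

Next, we need the weight of the interval $0.1<z<1$ in the free nucleon. The
measure $G_1(1+\kappa/E)d\kappa$ has unit mass on the real line. At $z=0.1$ one
has $\sqrt c\,\kappa=-0.6575$, and the increasing factor $1+\kappa/E$ equals
$0.6177$. The mass below this point is at most
$\frac12(0.6177)\,\mathrm{erfc}(0.6575)<0.109$. At $z=1$ one has
$\sqrt c\,\kappa=2.389$, and the mass above it is at most
$\mathrm{erfc}(2.389)<0.001$. The interval thus has a weight of at least $0.89$.

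We now insert $h(z)=F_2^N(x/z)\ge0$ in the equations (\ref{rbar}) and
(\ref{tv}), and keep only this interval in the denominator. The result is
\begin{equation}\label{cqem}
\big|\overline{\mathcal R}(x)-1\big|\le0.0065\,\Gamma(x),\qquad
\Gamma(x)=\frac{\sup_{y\ge x}F_2^N(y)}{\inf_{x\le y\le10x}F_2^N(y)} .
\end{equation}
For a decreasing SF, $\Gamma$ is the factor by which it falls over one decade of
$x$. If $F_2^N\propto x^{-\lambda}$ over that decade, then $\Gamma=10^\lambda$.

\section{The EMC ratio to all orders in quark exchange}
\subsection{The general state of $3A$ constituent quarks}
One may ask whether higher exchange terms or a better wave function could
supply the missing depletion. To answer this, we keep only two assumptions of
the CQEM:
\begin{itemize}
\item[(i)] the target is a state of $n=3A$ constituent quarks of a common mass
$m$;
\item[(ii)] the photon is absorbed on one constituent at a time, and the partonic
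structure of a constituent is the same in every target.
\end{itemize}
The kinematics of the equation (\ref{U}) does not respect the baryon number and
momentum sum rules exactly. We replace it by light-front kinematics in the
Bakamjian-Thomas construction \cite{BT,KP}. There the state is a function of
internal momenta $\vec k_i$ with $\sum_i\vec k_i=0$. With
$E_i=(k_i^2+m^2)^{1/2}$, the constituent $i$ carries the fraction $\xi_i/n$ of
the target plus momentum, where
\begin{equation}\label{xi}
\xi_i=\frac{n\,(E_i+k_{iz})}{\sum_jE_j},\qquad0<\xi_i<n .
\end{equation}
The Melosh spin rotations are unitary and drop out of the spin sum. So, for an
unpolarized target, the joint probability density of the $\vec k_i$ is invariant
under common rotations. This is the only property of the state that will be
used. The state may be antisymmetrized in all its quarks, and may contain Fermi
motion, short range correlations, swollen nucleons or hidden color.

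In this section $\langle\cdots\rangle_T$ is the average over this density and
over $i$, so that $\langle1\rangle_T=\langle\xi\rangle_T=1$. By the assumption
(ii), the equations (\ref{conv}) to (\ref{rbar}) remain valid, with the factor
in $\xi=3z$ absorbed in $\hat f_a$ and $\hat F$. We define
\begin{equation}
V_T=\langle\xi^2\rangle_T-1,\qquad K_T=\langle k^2\rangle_T/m^2 .
\end{equation}
By the equation (\ref{mom}), $V_A$ is fixed without any nuclear wave function:
\begin{equation}\label{VA}
1+V_A=(1+V_N)\,\mathcal M_2,\qquad
\mathcal M_2=\frac{\int dx\,xF_2^A}{\int dx\,xF_2^N}.
\end{equation}

The following inequalities are proved in the appendix A. For every $n$ and every
state, and for $0\le\lambda\le\frac12$ and $0\le\tau\le\frac1{40}$,
\begin{align}
\big\langle\xi^\lambda\,\Theta(\xi-\tau)\big\rangle&\ge1-\frac V3-1.4\,\tau,
\label{ineqV}\\
\big\langle\xi^{-1}\big\rangle&\le1+\frac K3 .\label{ineqK}
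\end{align}
For the nucleon, where $n=3$, one also has
\begin{equation}\label{ineqN}
V_N\le\frac{(5Y-1)(Y-1)}{3(1+Y)^2},\qquad Y=\sqrt{1+2K_N}.
\end{equation}

\subsection{The bounds on shadowing}
Two consequences of the equation (\ref{ineqK}) are needed. Jensen's inequality
gives
\begin{equation}\label{jensen}
(1+K/3)^{-\lambda}\le\langle\xi^{-1}\rangle^{-\lambda}
\le\langle\xi^\lambda\rangle\le1 .
\end{equation}
Further, $\langle(\xi-1)^2/\xi\rangle=\langle\xi^{-1}\rangle-1\le K/3$, and
$(\xi-1)^2/\xi$ decreases for $\xi<1$. Therefore
\begin{equation}\label{tail}
\langle\Theta(\tau-\xi)\rangle\le\frac{\tau K}{3(1-\tau)^2}\le0.36\,\tau K .
\end{equation}

Suppose that $F_2^N\ge0$ everywhere, and that $F_2^N(y)\ge Cy^{-\lambda}$ for
$x/n\le y\le x/\tau$. The last numerator in the equation (\ref{rbar}) is then at
least $Cx^{-\lambda}\langle\xi^\lambda\Theta(\xi-\tau)\rangle_A$. Using the
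equations (\ref{ineqV}), (\ref{jensen}) and (\ref{tail}), we obtain
\begin{equation}\label{finite}
\overline{\mathcal R}(x)\ge q(x)\,\max\Big\{1-\frac{V_A}3-1.4\,\tau,\;
\Big(1+\frac{K_A}3\Big)^{-\lambda}-0.36\,\tau K_A\Big\}.
\end{equation}
The factor $q(x)=Cx^{-\lambda}/\langle F_2^N(x/\xi)\rangle_N$ refers to the free
nucleon only, and measures the accuracy of the power law. Indeed, let
$F_2^N(y)\le(1+\delta)Cy^{-\lambda}$ for $x/3\le y\le x/\tau'$, with
$\tau'\le\frac1{40}$, and let $F_2^N(y)\le2Cx^{-\lambda}$ for larger $y$. Then
the equations (\ref{jensen}) and (\ref{tail}) give
$1/q\le1+\delta+\tau'K_N$.

The result is simplest in the limit $x\to0$. Let $x^\lambda F_2^N(x)$ be bounded
and tend to a positive constant, with $0\le\lambda\le\frac12$. By dominated
convergence, $\overline{\mathcal R}(x)$ tends to
$\mathcal R_0=\langle\xi^\lambda\rangle_A/\langle\xi^\lambda\rangle_N$. The
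equations (\ref{ineqV}) and (\ref{jensen}) then give our main result,
\begin{equation}\label{main}
\max\Big\{1-\frac{V_A}{3},\;\Big(1+\frac{K_A}3\Big)^{-\lambda}\Big\}
\le\mathcal R_0\le\Big(1+\frac{K_N}3\Big)^{\lambda}.
\end{equation}
With the equation (\ref{VA}), the first lower bound relates two nuclear
observables, one at small $x$ and one in the valence region:
\begin{equation}\label{obs}
3\,\mathcal R_0+(1+V_N)\,\mathcal M_2\ge4 .
\end{equation}

\subsection{The optimality of the constant $1/3$}
Take $A$ quarks at rest and the other $2A$ in back-to-back pairs of momentum
$k$, with a random overall orientation. As $k\to\infty$, the variable $\xi$
vanishes with probability $1/3$ and is otherwise uniform on $(0,3)$. So $V=1$,
and $\langle\xi^\lambda\rangle=\frac23\,3^\lambda/(1+\lambda)$ for $\lambda>0$.
Now give this configuration the probability $V\le1$, and give the rest to the
configuration with all quarks at rest. The variance is then $V$, and
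\begin{equation}\label{opt}
\langle\xi^\lambda\rangle_A=1-\Big[1-\frac{2\cdot3^\lambda}{3(1+\lambda)}\Big]V .
\end{equation}
Narrow wave packets approximate these values. They can be centered on nearby
configurations with no symmetry, so that neither antisymmetrization nor the
projection on a total spin annihilates them.

As $\lambda\to0$, the bracket tends to $1/3$ and $\langle\xi^\lambda\rangle_N$
tends to one. Hence no constant smaller than $1/3$ is valid for all $\lambda$ in
the equation (\ref{main}), for any $A\ge2$. At $\lambda=0.1$ the bracket is still
$0.32$. For comparison, the two sum rules and H\"older's inequality alone give
$\langle\xi^\lambda\rangle\ge(1+V)^{\lambda-1}$. For small $V$ and $\lambda$
this allows three times more shadowing. The gain comes from rotational
invariance.

\section{Results, discussions, and conclusions}
All theoretical numbers in this section are evaluations of the closed formulas
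above. No numerical evolution or fit has been made. For $x<0.01$ the free SF is
well described by a power law \cite{H1}. The exponent $\lambda$ is about $0.2$
to $0.3$ at the scales $Q^2=4.5$ to $27$ GeV$^2$ used in the reference
\cite{MH}, and is close to $0.1$ well below $1$ GeV$^2$.

For the CQEM, $\lambda\le0.3$ means $\Gamma\le2$, and the equation (\ref{cqem})
gives
\begin{equation}\label{num}
0.987\le\overline{\mathcal R}(x)\le1.013
\end{equation}
in the KMR and in both MRW schemes. Consider $x=1.4\times10^{-4}$, the lowest
NMC point. For a decreasing $F_2^N$, at least $89\%$ of the weight in
$\overline{\mathcal R}$ lies between $x$ and $10x$, inside the measured plateau.
A curve equal to $0.89$ there, and below $1.05$ elsewhere, has
$\overline{\mathcal R}<0.91$. This would require $\Gamma>13$, that is, a free SF
rising faster than $1/x$. Such a curve also leaves the band (\ref{band}).
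Therefore a ratio that follows the NMC plateau is not a solution of the
equations printed in the reference \cite{MH}. We have not identified the
numerical step responsible for the agreement reported there.

The $^4$He density of the reference \cite{MH2} also takes the final form in the
equation (\ref{rho}), with $w=27\mathcal I/(8+18\mathcal I)$. For the same
overlap integral $w=0.153$, so the equations (\ref{band}) and (\ref{num}) apply
to that nucleus as well.

For the general bounds we describe the free nucleon by the same Gaussian. Then
$K_N=1/(bm)^2=0.594$, and the equation (\ref{ineqN}) gives $V_N<0.167$. The
moment $\mathcal M_2$ has not been fully measured for $^6$Li. The central NMC
values do not exceed $1.009$ for $0.05<x<0.7$ and are below unity from $x=0.25$
on \cite{NMC}. We take $\mathcal M_2\le1.02$ as an allowance for the unmeasured
region $x>0.7$. The resulting bounds are listed in the table \ref{tab}.

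\begin{table}[h]
\caption{Lower bounds on the limiting ratio $\mathcal R_0$. The last three rows
hold for every iso-scalar nucleus and all orders of quark exchange. Their
corrections at finite $x$ are given by the equation (\ref{finite}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Nuclear state & $\lambda=0.1$ & $\lambda=0.2$ & $\lambda=0.3$\\ \hline
CQEM for $^6$Li & 0.991 & 0.989 & 0.987\\
Any state with $K_A\le K_N$ & 0.982 & 0.964 & 0.947\\
Any state with $K_A\le2K_N$ & 0.967 & 0.935 & 0.904\\
Any state with $\mathcal M_2\le1.02$ & 0.936 & 0.936 & 0.936
\end{tabular}
\end{ruledtabular}
\end{table}

The last three rows also hold for the ratio to deuterium, since
$\langle\xi^\lambda\rangle\le1$ in that target too. With the errors added in
quadrature, the NMC plateaus are $0.890\pm0.023$ for $^6$Li and $0.851\pm0.032$
for $^{12}$C. They lie $2.0$ and $2.6$ standard deviations below the last row,
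which places no limit on the quark momenta. They lie more than three standard
deviations below the value $0.967$, which applies at $\lambda=0.1$ even if the
mean square quark momentum doubles in the nucleus. Conversely, to reach the
central $^6$Li value, a state must have $\mathcal M_2>1.13$ and, at
$\lambda=0.1$, also $K_A>11K_N$.

The limits of this comparison should be noted. The plateau was measured at
$Q^2<0.5$ GeV$^2$. One must therefore assume either that the convolution
(\ref{conv}) holds there, or that the ratio is nearly independent of $Q^2$, as
was done in the reference \cite{MH}. The numbers in the table also depend on the
nucleon model through $K_N$, and become weaker for a larger $K_N$. The
inequalities themselves do not depend on these choices.

In conclusion, the KMR and MRW procedures transmit the nuclear modification of
their input and create none of their own. In the CQEM the small $x$ ratio of
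$^6$Li is unity to about one percent. For an arbitrary state of $3A$ constituent
quarks it obeys the equation (\ref{main}), whose variance bound has the best
possible constant. We have not given a new fit to the NMC data. The bounds show
that a model with more shadowing must give up the assumption (i) or (ii). The
coherent multiple scattering theories \cite{Gribov,FGS} do so, as do the
rescaling models \cite{Lipatov}, which change the partonic structure inside the
nucleus.

\appendix
\section{The moment inequalities}
Fix a configuration of the momenta $\vec k_i$ and average over its orientation.
The inequalities (\ref{ineqV}) and (\ref{ineqK}) are linear in the probability
density, so it is enough to prove them for one such configuration. A bar denotes
the mean over the $n$ constituents. We put
\begin{equation}
\gamma_i=E_i/m,\qquad\nu=1/\bar\gamma\le1,\qquad\zeta_i=\nu\gamma_i\ge\nu,
\qquad\sigma^2=\overline{(\zeta-1)^2}.
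\end{equation}
Then $\bar\zeta=1$ and $\xi_i=\zeta_i(1+v_i\cos\theta)$, where
$v_i^2=1-\nu^2/\zeta_i^2$ and $\cos\theta$ is uniform on $[-1,1]$. The mean of
$\xi^2$ is that of $\zeta^2+(\zeta^2-\nu^2)/3$. For this configuration,
therefore,
\begin{equation}\label{Vconf}
K=\overline{\gamma^2}-1,\qquad
V=\frac{4\sigma^2+1-\nu^2}{3}=\frac{1+4K/3}{\bar\gamma^{\,2}}-1 .
\end{equation}

\subsection{The proof of the equation (\ref{ineqV})}
For one constituent, let $S$ and $J$ be the angular averages of $\xi^\lambda$
and of $\xi^\lambda\Theta(\xi-\tau)$. The binomial series gives
$S=\zeta^\lambda(1-\sum_{j\ge1}d_jv^{2j})$, with
$d_j=-\binom{\lambda}{2j}/(2j+1)\ge0$. Setting $v=1$ shows that
\begin{equation}
d\equiv\sum_jd_j=1-\frac{2^\lambda}{1+\lambda}\le1-\frac{e\ln2}{2}<0.06 .
\end{equation}
It follows that
\begin{equation}\label{S}
S\ge\zeta^\lambda(1-dv^2)\ge\frac{(2\zeta)^\lambda}{1+\lambda}.
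\end{equation}
If $\zeta>\tau$, at most a fraction $\tau/(2\zeta)$ of the interval
$[\zeta(1-v),\zeta(1+v)]$ lies below $\tau$. On that part $\xi^\lambda$ takes
its smallest values, and is at most one. Hence
\begin{equation}\label{cut}
J\ge S-\frac{\tau}{2\zeta}\quad(\zeta>\tau),\qquad
J\ge\Big(1-\frac\tau\zeta\Big)_+S\quad(\text{all }\zeta),
\end{equation}
where the index $+$ denotes the positive part. We distinguish two cases.

\emph{The case $\nu\ge1/10$.} Here every $\zeta_i\ge1/10>\tau$. By Taylor's
formula,
\begin{equation}
\frac{1+\lambda(\zeta-1)-\zeta^\lambda}{(\zeta-1)^2}
=\lambda(1-\lambda)\int_0^1(1-s)\,[1+s(\zeta-1)]^{\lambda-2}ds ,
\end{equation}
which does not increase with $\zeta$. At $\zeta=1/10$ it equals
$(1-0.9\lambda-10^{-\lambda})/0.81$. This is largest when
$10^{-\lambda}=0.9/\ln10$, where it equals $0.2987$. So
$\overline{\zeta^\lambda}\ge1-0.3\,\sigma^2$. We also have
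\begin{equation}
\overline{\zeta^\lambda v^2}=\overline{\zeta^\lambda}
-\nu^2\,\overline{\zeta^{\lambda-2}}\le1-\nu^2,\qquad
\overline{\zeta^{-1}}=1+\overline{(\zeta-1)^2/\zeta}\le1+10\,\sigma^2,
\end{equation}
the first by Jensen's inequality. The first inequalities in (\ref{S}) and
(\ref{cut}) now give
\begin{equation}
\bar J\ge1-(0.3+5\tau)\,\sigma^2-0.06\,(1-\nu^2)-\frac\tau2
\ge1-\frac V3-\frac\tau2 ,
\end{equation}
because $0.3+5\tau\le0.425<4/9$ and $0.06<1/9$.

\emph{The case $\nu<1/10$.} We introduce
\begin{equation}
t=2\zeta\ge2\nu,\qquad\beta=2+\sqrt{1-\nu^2},\qquad W(t)=1-\frac{(t-\beta)^2}{9}.
\end{equation}
The mean of $(t-\beta)^2$ is $4\sigma^2+1-\nu^2$, so $\overline W=1-V/3$.
Further, $2.99<\beta\le3$ and $9-\beta^2\le6(3-\beta)\le4\nu^2\le0.2\,t$.
Therefore
\begin{equation}\label{W}
W=\frac{9-\beta^2+2\beta t-t^2}{9}\le\frac{t\,(6.2-t)}9\le1.4\,\zeta .
\end{equation}
We claim that $t^\lambda/(1+\lambda)\ge W(t)$, and check this on three ranges.
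\begin{itemize}
\item[(a)] For $t\ge e$, one has $t^\lambda\ge e^\lambda\ge1+\lambda$, while
$W\le1$.
\item[(b)] For $t\le e^{2/3}$, the function $t^\lambda/(1+\lambda)$ decreases on
$0\le\lambda\le\frac12$, so it is at least $\frac23\sqrt t$. The claim follows
from the equation (\ref{W}), since $\sqrt t\,(6.2-t)\le2(6.2/3)^{3/2}<6$.
\item[(c)] For $e^{2/3}<t<e$, put $p=e/t>1$. The minimum of
$t^\lambda/(1+\lambda)$ over $\lambda$ is $p(1-\ln p)$. At $p=1$ this function
equals one and has zero slope, and its second derivative is $-1/p\ge-1$. So it
is at least $1-(e-t)^2/(2t^2)$. This is not less than $W$, because
$3(e-t)/(\sqrt2\,t)\le1.09\,(e-t)\le e-t+0.07<\beta-t$.
\end{itemize}
By the equation (\ref{S}), the claim gives $S\ge W_+$. The equations (\ref{cut})
and (\ref{W}) then give $J\ge W_+-\tau W_+/\zeta\ge W-1.4\,\tau$. Taking the
mean, $\bar J\ge1-V/3-1.4\,\tau$, which completes the proof.

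\subsection{The proof of the equation (\ref{ineqK})}
Write $\gamma_i=\cosh\eta_i$. The angular average of $1/\xi_i$ is
$\bar\gamma\,\eta_i/\sinh\eta_i$. We use Lazarevi\'c's inequality
$\eta/\sinh\eta\le\gamma^{-1/3}$ \cite{Mitrinovic}. It holds because the
derivative of $\gamma^{-1/3}\sinh\eta$ with respect to $\eta$ is
$(2\gamma^{2/3}+\gamma^{-4/3})/3\ge1$. The inequalities between the geometric,
arithmetic and quadratic means then give
\begin{equation}\label{inv}
\langle\xi^{-1}\rangle\le\bar\gamma\;\overline{\gamma^{-1/3}}
\le\frac14\,\overline{(\gamma+\gamma^{-1/3})^2}.
\end{equation}
With $p=\gamma^{2/3}\ge1$, one has the identity
\begin{equation}
\frac{2+\gamma^2}3-\frac{(\gamma+\gamma^{-1/3})^2}4
=\frac{(p-1)^3(p+3)}{12\,p}\ge0 .
\end{equation}
So the right side of the equation (\ref{inv}) is at most
$(2+\overline{\gamma^2})/3=1+K/3$.

\subsection{The proof of the equation (\ref{ineqN})}
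For three momenta with zero sum, $k_1^2\le2(k_2^2+k_3^2)$, and likewise for the
other two. Hence $k_i^2/m^2\le2K$. On $0\le s\le2K$ the concave function
$\sqrt{1+s}$ lies above its chord. With $Y=\sqrt{1+2K}$, this gives
$\bar\gamma\ge(1+Y)/2$. The equation (\ref{Vconf}) then yields
\begin{equation}
V\le\frac{4(1+2Y^2)}{3(1+Y)^2}-1=\frac{(5Y-1)(Y-1)}{3(1+Y)^2}.
\end{equation}
The derivative of the right side with respect to $K$ is
$\frac83(2-1/Y)/(1+Y)^3$. It decreases for $Y\ge1$, since its logarithmic
derivative is $1/[Y(2Y-1)]-3/(1+Y)<0$. The right side is thus concave in $K$,
and Jensen's inequality carries the bound from single configurations to the
nucleon state.

\end{document}
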